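# A Short Proof That Promise Revolt Is Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrell and Schoenebeck introduced Promise Revolt, a problem about the largest equilibrium of a revolt game on a social network. Their main theorem solves it in polynomial time, with error $\exp(-\Omega(n^{1/3}))$, on graphs of maximum degree $O(n^{1/3})$. We give a short and complete proof. A single concentration estimate, valid for every strategy profile, places the largest equilibrium between two monotone fixed points.

The proof also determines how their algorithm should be used. One call on the unmodified input can fail on an instance that satisfies the promise, while two calls on shifted inputs succeed.

## 1 Introduction

A person deciding whether to join a revolt has to estimate how many others will join, knowing that they are making the same estimate. Dov Monderer and Dov Samet [10] showed that this circular reasoning can be described by a fixed point: an event that is believed whenever it occurs. Michael Chwe [3, 4] studied revolts on networks, where each agent sees only her neighbors.

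Noah Burrell and Grant Schoenebeck [2] joined these two lines of work. In their game, deciding whether a revolt of a given size is supported with a given probability is NP-hard. Their main theorem says that a relaxation, Promise Revolt, is tractable on low-degree graphs. Their algorithm replaces the random size of a revolt by its expectation and perturbs the agents' thresholds to absorb the error.

The argument in [2] is, to our knowledge, the only earlier one. It first analyzes an idealized game. It then proves separate concentration bounds for different kinds of agents, one of which uses the fractional chromatic number of a dependency graph. Next come four implications, of which one is treated in three subcases and the rest by analogy. A last step, presented through an example, argues that the promise keeps the input away from the algorithm's decision thresholds.

We observe that the size of a revolt is concentrated under *every* strategy profile, for the same reason each time. We can therefore apply one estimate both to the profile that the algorithm constructs and to the unknown largest equilibrium. These two applications give the lower and upper bounds, and we never need to ask which kinds of agents take part.

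### 1.1 Our Contributions

- We prove the main theorem of [2], with the same degree bound and error rate (Section 4). The only outside result we use is McDiarmid's inequality.
- We remove the analysis of the promise. Our procedure outputs a true case whether or not the promise holds.
- The theorem says that Algorithm 3 of [2] "can be used" to solve the problem. We show that this cannot mean returning its output on the given input (Section 4.1). We use that algorithm as a subroutine, twice. We also give a condition under which the single call is correct (Section 5.1).

### 1.2 Additional Related Work

The model, the algorithms, the candidate states and contexts, and the idea of combining concentration with perturbed thresholds all come from [2]. The dependency-graph bound used there is due to Janson [6]; see also [5].

Lemma 1 is the standard construction of the largest equilibrium in a game with strategic complementarities [9, 14, 15]. Morris, Shin, and Yildiz [11] and Oyama and Takahashi [12] express such equilibria through belief operators. Rospuskova, Tamuz, and Zhang [13] combine self-sustaining events with concentration in a different network game, where payoffs depend only on neighbors. Concentration is also a familiar tool in large games [1, 7].

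## 2 Model

We recall the setting of the main theorem of [2]. The agents are the $n$ vertices of a commonly known graph $G$, and $k$ denotes its maximum degree plus one. A state $s\in S=\{A,B\}$ is drawn from a distribution $D_S$ under which both states are possible. Given $s$, the agents' types are drawn independently from a distribution $D_T^s$ on $\{\alpha,\chi,\nu\}$.

Each agent observes her *context*, which consists of her own type and her neighbors' types, and then either revolts or yields. We consider only contexts of positive probability. It will not matter whether a context records the neighbors' identities.

Revolting is strictly dominant for type $\alpha$, and yielding is strictly dominant for type $\nu$. Let $Z$ be the fraction of agents who revolt. An agent of type $\chi$ receives

- $1-p$ if she revolts and $Z\ge\mu$,
- $p$ if she yields and $Z<\mu$,
- $0$ otherwise.

The *prior* is $P=(p,\mu,D_T^A,D_T^B,D_S)$, with $0<p<1$. All inputs are rational. Our arguments allow any real values for $\mu$ and for revolt sizes.

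We fix the dominant actions of types $\alpha$ and $\nu$. A pure strategy *profile* is then a set $\sigma$ of pairs $(i,c)$, listing the contexts $c$ in which agent $i$ has type $\chi$ and revolts. Write $Z_\sigma$ for the resulting fraction of revolting agents, including those of type $\alpha$, and let
$$e_s(\sigma)=\mathrm E[Z_\sigma\mid s].$$
Both are nondecreasing in $\sigma$.

Consider an agent $i$ of type $\chi$ with context $c$. Let $Z_\sigma^R$ and $Z_\sigma^Y$ be the values of $Z_\sigma$ when her action is overridden by revolting and by yielding, respectively. Her expected gain from revolting rather than yielding is $h_\sigma(i,c)-p$, where
$$h_\sigma(i,c)=(1-p)\Pr[Z^R_\sigma\ge\mu\mid c]+p\Pr[Z^Y_\sigma\ge\mu\mid c].\tag{1}$$
Call $\sigma$ *secure* if $h_\sigma\ge p$ on all pairs in $\sigma$. An *equilibrium* is a secure profile that also has $h_\sigma\le p$ on all other pairs.

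**Lemma 1.** *The union $\hat\sigma$ of all secure profiles is an equilibrium, and it contains every equilibrium.*

*Proof.* Since $h_\sigma$ is nondecreasing in $\sigma$, the union is secure. If a pair outside $\hat\sigma$ had $h_{\hat\sigma}\ge p$, adding it would give a larger secure profile. So $\hat\sigma$ is an equilibrium. It contains every equilibrium because equilibria are secure. ∎

A revolt of size $x$ is *supported* when at least an $x$ fraction of agents revolt in some equilibrium. By Lemma 1, this is the event $Z_{\hat\sigma}\ge x$.

## 3 Defining Self-Supporting Sets

For $U\subseteq S$, let $C_p(U)$ be the profile in which an agent of type $\chi$ revolts exactly when $\Pr[U\mid c]\ge p$. Thus no such agent revolts under $C_p(\emptyset)$, and all of them revolt under $C_p(S)$.

**Definition 2.** A set $U\subseteq S$ is *self-supporting* for $P$ if $e_s(C_p(U))\ge\mu$ for every $s\in U$.

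This is a version, in expectation, of the evident $(p,\mu)$-beliefs of [2]. The profile $C_p(U)$ grows with $U$, so a union of self-supporting sets is self-supporting. Let $U^*$ be the largest one, and define
$$X_s(P)=e_s(C_p(U^*)).$$
Lowering $p$ or $\mu$ keeps $U^*$ self-supporting and does not shrink $C_p(U^*)$. Hence **$X_s(P)$ is nonincreasing in $p$ and in $\mu$.**

In this notation, the first algorithm of [2] reads as follows.

> **Algorithm 1** $(G,P)$. Let $S_C=\{s: e_s(C_p(S))\ge\mu\}$. If $S_C$ is a singleton that is not self-supporting, set $U=\emptyset$. Otherwise set $U=S_C$. Return $e_A(C_p(U))$ and $e_B(C_p(U))$.

**Lemma 3.** *Algorithm 1 returns $X_A(P)$ and $X_B(P)$ in polynomial time.*

*Proof.* Every self-supporting set lies in $S_C$. If $S_C$ is $\emptyset$ or $S$, it is self-supporting by definition, and a singleton is tested directly. So $U=U^*$.

An agent's posterior depends only on how many agents of each type she sees. Each expectation is therefore a sum of $O(nk^2)$ multinomial terms, selected by Bayes' rule. It can be evaluated exactly in time polynomial in the bit length of the input. ∎

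As in [2], we assume that the states are labeled so that $X_A(P)\ge X_B(P)$ for the given $G$ and $P$. The pseudocode in [2] omits the branches in which only $B$ passes a test. We have supplied them here and in Algorithm 2, so that we need no such assumption for perturbed priors.

## 4 Applying Self-Supporting Sets: Solving Promise Revolt

Fix a target size $\mu^*$ and errors $\epsilon>0$ and $0<\delta<\min(p,1-p)$. For $t\in[-1,1]$, put
$$p_t=p+t\delta,\qquad \mu_t=\mu+t\epsilon,\qquad x_t=\mu^*+t\epsilon.$$
Let $P^t$ be the prior $P$ with thresholds $(p_t,\mu_t)$, and let $\sigma^t$ be its largest equilibrium. The priors $P^{-1}$ and $P^{1}$ are called $P^-$ and $P^+$ in [2]. The probability that a revolt of size $x_t$ is supported under $P^t$ is
$$q_t=\Pr[Z_{\sigma^t}\ge x_t].$$

**Definition 4 (Promise Revolt [2]).** The input is $(G,P,\mu^*,\epsilon,\delta)$, with the promise that exactly one of the following cases holds. The task is to name that case.
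$$\mathbf\Omega:\ q_{-1}\ge1-\delta,\qquad\quad \mathbf A:\ |q_0-\Pr[A]|\le\delta,\qquad\quad \boldsymbol\emptyset:\ q_1\le\delta.$$

**Theorem 5 (main theorem of [2]).** *Fix $\epsilon>0$, a prior $P$, and $\mu^*\in[0,1]$. There is a function $\delta(n)\in\exp(-\Omega_{\epsilon,P}(n^{1/3}))$ such that, on all $n$-vertex graphs $G$ of maximum degree $O_{\epsilon,P}(n^{1/3})$, Algorithm 3 can be used to solve Promise Revolt$(G,P,\mu^*,\epsilon,\delta(n))$ in polynomial time.*

Algorithms 2 and 3 below are those of [2]. Algorithm 4 specifies how we use them.

> **Algorithm 2** $(X_A,X_B,\mu^*)$. Return $\mathbf\Omega$, $\mathbf A$, or $\boldsymbol\emptyset$ according as $\{s:X_s\ge\mu^*\}$ is $S$, $\{A\}$, or $\emptyset$. Otherwise return Null.

> **Algorithm 3** $(G,P,\mu^*,\epsilon,\delta)$. Run Algorithm 1 with thresholds $(p+\delta/3,\mu+\epsilon/3)$, and again with $(p-\delta/3,\mu-\epsilon/3)$. Pass each result to Algorithm 2 with $\mu^*$. If the two answers agree, return that answer. Otherwise return Null.

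> **Algorithm 4** $(G,P,\mu^*,\epsilon,\delta)$.
> 1. If Algorithm 3 on $(G,P^{-2/3},x_{-1/3},\epsilon,\delta)$ returns $\mathbf\Omega$, return $\mathbf\Omega$.
> 2. If Algorithm 3 on $(G,P^{2/3},x_{1/3},\epsilon,\delta)$ returns $\boldsymbol\emptyset$, return $\boldsymbol\emptyset$.
> 3. Return $\mathbf A$.

### 4.1 Motivating Example

The following instance shows why we do not simply return the answer of Algorithm 3. It is not needed for the proof.

Let $G$ have no edges, and let the two states be equally likely. In state $A$, each agent has type $\chi$ or $\nu$ with probability $1/2$ each. In state $B$, all agents have type $\nu$. Take $p=3/4$, $\mu=1/2$, $\mu^*=1/4$, and any $\epsilon,\delta\in(0,1/4)$.

Under $P^0$ or $P^1$, every profile satisfies
$$h_\sigma\le\Pr[1+\mathrm{Bin}(n-1,1/2)\ge n/2],$$
and the right side tends to $1/2$. So for large $n$ nobody revolts, and $q_0=q_1=0$. Also $q_{-1}\le1/2$, since nobody revolts in state $B$. Thus $\boldsymbol\emptyset$ is the only true case, and the promise holds.

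However, the two runs inside Algorithm 3 give $(X_A,X_B)=(0,0)$ and $(1/2,0)$. These lead to the answers $\boldsymbol\emptyset$ and $\mathbf A$, so the algorithm returns Null. No choice of $\delta(n)\to0$ avoids this. Algorithm 4 returns $\boldsymbol\emptyset$.

### 4.2 Proof of the Theorem

For the next two lemmas, assume
$$6k^2\le\epsilon n\qquad\text{and}\qquad 6\exp\left(-\frac{\epsilon^2n}{18k^2}\right)\le\delta<\min(p,1-p).\tag{2}$$
Write $L_\sigma(y)=\{s:e_s(\sigma)\ge y\}$. The first lemma replaces the size of a revolt by its expectation, both ex ante and from the viewpoint of any agent.

**Lemma 6.** *Let $\sigma$ be any profile. Either let $Z=Z_\sigma$ and let $F$ be the sure event, or let $Z\in\{Z_\sigma^R,Z_\sigma^Y\}$ for an agent $i$ and let $F$ be the event that she has context $c$. Then, for every $x$,*
$$\Pr[L_\sigma(x+\tfrac\epsilon3)\mid F]-\tfrac\delta3\ \le\ \Pr[Z\ge x\mid F]\ \le\ \Pr[L_\sigma(x-\tfrac\epsilon3)\mid F]+\tfrac\delta3 .$$

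*Proof.* It suffices to show that $\Pr[\,|Z-e_s(\sigma)|\ge\epsilon/3\mid s,F]\le\delta/3$ for each state $s$ compatible with $F$.

Given $s$, the types are independent. Changing one type changes at most $k$ actions, and so moves $Z_\sigma$ by at most $k/n$. McDiarmid's inequality (Appendix A) gives
$$\Pr\left[\,|Z_\sigma-e_s(\sigma)|\ge\tfrac\epsilon6\ \middle|\ s\right]\le2\exp\left(-\frac{\epsilon^2n}{18k^2}\right)\le\frac\delta3 .$$
This handles the sure event.

To condition on a context, redraw the types of $i$ and her neighbors from their law given $s$ and $c$, leaving the other types alone. By independence, the result has the required conditional law. Redrawing these types and overriding $i$'s action affects only agents within distance two of $i$. There are at most $k^2$ of them, so the revolting fraction moves by at most $k^2/n\le\epsilon/6$. ∎

The second lemma compares the true equilibrium with the output of Algorithm 1. It uses the fact that, by (1), $h_\sigma$ is a weighted average of two probabilities covered by Lemma 6.

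**Lemma 7.** *Let $t,u\in[-1,1]$ with $u\ge t+1/3$. For every state $s$,*
$$e_s(\sigma^t)\ge X_s(P^u)\qquad\text{and}\qquad e_s(\sigma^u)\le X_s(P^t).$$

*Proof.* For the first inequality, let $U$ be the largest self-supporting set for $P^u$, and let $\sigma=C_{p_u}(U)$. Then $U\subseteq L_\sigma(\mu_u)\subseteq L_\sigma(\mu_t+\epsilon/3)$. In the game with prior $P^t$, Lemma 6 shows that every $(i,c)\in\sigma$ satisfies
$$h_\sigma(i,c)\ge\Pr[U\mid c]-\delta/3\ge p_u-\delta/3\ge p_t .$$
So $\sigma$ is secure in that game, and $\sigma\subseteq\sigma^t$ by Lemma 1. Hence $e_s(\sigma^t)\ge e_s(\sigma)=X_s(P^u)$.

For the second, let $\sigma=\sigma^u$ and $U=L_\sigma(\mu_t)\supseteq L_\sigma(\mu_u-\epsilon/3)$. In the game with prior $P^u$, Lemma 6 shows that every $(i,c)\in\sigma$ satisfies
$$\Pr[U\mid c]\ge h_\sigma(i,c)-\delta/3\ge p_u-\delta/3\ge p_t .$$
So $\sigma\subseteq C_{p_t}(U)$. By the definition of $U$, this makes $U$ self-supporting for $P^t$. Hence $e_s(\sigma)\le e_s(C_{p_t}(U))\le X_s(P^t)$. ∎

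*Proof of Theorem 5.* We first show that, under (2), Algorithm 4 outputs a true case. Let
$$W_t=\{s:X_s(P^t)\ge x_t\}.$$
These sets shrink as $t$ grows. For $u\ge t+1/3$, Lemma 7 gives $W_u\subseteq L_{\sigma^t}(x_t+\epsilon/3)$ and $L_{\sigma^u}(x_u-\epsilon/3)\subseteq W_t$. Lemma 6, with the sure event, then gives
$$q_t\ge\Pr[W_u]-\delta/3\qquad\text{and}\qquad q_u\le\Pr[W_t]+\delta/3 .\tag{3}$$

Step 1 of Algorithm 4 runs Algorithm 1 on $P^{-1/3}$ and $P^{-1}$. By monotonicity of $X_s$, it returns $\mathbf\Omega$ exactly when $W_{-1/3}=S$. Step 2 runs Algorithm 1 on $P^{1}$ and $P^{1/3}$, and returns $\boldsymbol\emptyset$ exactly when $W_{1/3}=\emptyset$. Now apply (3).

- If $W_{-1/3}=S$, then $q_{-1}\ge1-\delta/3$, so $\mathbf\Omega$ is true.
- If $W_{1/3}=\emptyset$, then $q_1\le\delta/3$, so $\boldsymbol\emptyset$ is true.
- Otherwise $\emptyset\ne W_{1/3}\subseteq W_0\subseteq W_{-1/3}\ne S$, so the three sets are the same singleton. It is $\{A\}$ because $X_A(P)\ge X_B(P)$. Hence $|q_0-\Pr[A]|\le\delta/3$, and $\mathbf A$ is true.

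Under the promise only one case is true, so the output is correct.

It remains to choose $\delta(n)$. The degree bound gives $k\le Kn^{1/3}$ for a constant $K=K(\epsilon,P)$. Set
$$\delta(n)=6\cdot2^{-\lfloor\epsilon^2n^{1/3}/(18K^2)\rfloor}.$$
This has the required decay and satisfies (2) for all $n$ beyond some $n_0(\epsilon,P)$. It has $O(n^{1/3})$ bits, so Algorithm 4 runs in polynomial time by Lemma 3. For the finitely many smaller $n$, take $\delta(n)=\min(p,1-p)/2$ and decide the cases by exhaustive search. ∎

The sums in Lemma 3 involve only the agents' degrees. So we also recover the observation of [2] that, under (2), the degree sequence of $G$ is enough to solve the problem.

## 5 Broadening the Setting

### 5.1 When One Call Suffices

Assume (2). On the unmodified input, Algorithm 3 compares the two sets $\{s:X_s(P^{\pm1/3})\ge\mu^*\}$. Both lie between $W_{1/3}$ and $W_{-1/3}$. Whenever $W_{1/3}=W_{-1/3}$, it therefore returns the same true case as Algorithm 4. By (3),
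$$\Pr[W_{-1/3}]-\Pr[W_{1/3}]\le q_{-1}-q_1+2\delta/3 .$$
So one call is correct whenever $q_{-1}-q_1<\min_s\Pr[s]-\delta$. This gives a precise form to the requirement in [2] that the input be far from a decision threshold.

### 5.2 Larger Degrees and More States

The degree bound enters only through (2). For maximum degree $o(\sqrt n)$, the same proof works with $\delta=\exp(-\Omega_\epsilon(n/k^2))$.

Lemmas 1, 6, and 7 and the inequalities (3) hold for any finite set of states. To find $U^*$, start from $U=S$ and repeatedly delete a state with $e_s(C_p(U))<\mu$, as in Section 5.3 of [2]. By monotonicity, no state of $U^*$ is ever deleted. The final set is self-supporting, so it equals $U^*$.

## 6 Discussion

The proof rests on one correspondence. A self-supporting set of states yields a secure profile for slightly easier thresholds. Conversely, an equilibrium yields a self-supporting set for slightly easier thresholds. Concentration is needed only to pass between the two.

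### 6.1 Open Questions and Future Work

Section 5.2 of [2] discusses graphs of unrestricted degree. That extension lies outside Theorem 5, and our proof does not cover it. On a star, every context contains the center's type, and the conclusion of Lemma 6 can fail. Is there an equally short analysis in which the types of such widely observed agents are treated as part of the state?

## A The Bounded Differences Inequality

**Theorem 8 (McDiarmid [8]).** *Let $Y_1,\dots,Y_n$ be independent random variables. Let $f$ be a real function whose value changes by at most $b$ when any one argument is changed. Then, for every $a>0$,*
$$\Pr\big[\,|f(Y_1,\dots,Y_n)-\mathrm E f(Y_1,\dots,Y_n)|\ge a\,\big]\le2\exp\left(-\frac{2a^2}{nb^2}\right).$$

Lemma 6 uses this with $a=\epsilon/6$ and $b=k/n$.
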